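\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\gr}{gr}
\newcommand{\aut}{\underline{\mathrm{aut}}}
\newcommand{\uend}{\underline{\mathrm{end}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\hf}{\frac12}

\title{The simple comodules over a Manin Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the characters of all the simple comodules over Manin's universal Hopf algebra $\aut(A)$, where $A$ is a Koszul Artin--Schelter regular algebra of arbitrary global dimension $d$. For a polynomial ring, these are the irreducible representations of noncommutative $\mathrm{GL}_d$. The answer is a recursion of Jacobi--Trudi type, whose coefficients are found by an elementary wall-crossing rule. It shows that characters, decomposition numbers and tensor product multiplicities do not depend on the characteristic. The problem had been solved by Raedschelders and Van den Bergh for $d=2$ in characteristic zero.
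\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field. The representation ring of $\mathrm{GL}_d$ over $k$ is
\[
\Z[r_1,\dots,r_{d-1},r_d^{\pm1}],
\]
where $r_a$ is the class of the $a$th exterior power of the natural module. Each simple module is the image of a map $\Delta(\lambda)\to\nabla(\lambda)$ from a Weyl module to an induced module, and to compute its character is to write its class in terms of the $r_a$. In characteristic zero this is done by the Jacobi--Trudi formula. In characteristic $p$ the answer is much more complicated, and depends on $p$; see \cite{jan}.

In this paper we solve the same problem for the noncommutative general linear groups. Manin \cite{man} attached to a graded algebra $A$ a bialgebra $\uend(A)$ and a Hopf algebra $\aut(A)$, which coact universally on $A$. When $A=k[x_1,\dots,x_d]$, the Hopf algebra $\aut(A)$ is a noncommutative version of $\mathcal O(\mathrm{GL}_d)$. More generally we allow $A$ to be any Koszul Artin--Schelter regular algebra of global dimension $d\geq2$, for instance a Sklyanin algebra.

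The comodules over $\uend(A)$, which play the role of polynomial representations, were described by Kriegk and Van den Bergh \cite{kv}. Raedschelders and Van den Bergh \cite{rv1} then proved that $\aut(A)$ is quasi-hereditary, with representation ring
\[
\Z\langle r_1,\dots,r_{d-1},r_d^{\pm1}\rangle .
\]
Its simple comodules $L(\lambda)$ are indexed by the monomials of this ring, and are again the images of maps $\Delta(\lambda)\to\nabla(\lambda)$. In \cite{rv2} they determined these images for $d=2$ in characteristic zero, by showing that they are tensor products of simple $\uend(A)$-comodules and their duals. They expected the assumption on the characteristic to be unnecessary. To our knowledge the problem has remained open for every $d\geq3$. It is an instance of the question of describing the irreducible representations of universal quantum groups, which goes back to Wang \cite{wa}.

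Our main result, Theorem \ref{main}, gives the class of $L(\lambda)$ for all $d$, all $\lambda$ and all $k$. If $\lambda_0,\lambda_1,\dots$ are the successive initial segments of $\lambda$, the formula has the shape
\[
[L(\lambda_{l+1})]=\sum_{m\leq l}(-1)^{l-m}\,c(l,m)\,[L(\lambda_m)]\,r_d^{-e_m}r_{a(l,m)} .
\]
The $c(l,m)$ are nonnegative integers, computed from the word $\lambda$ by a recursion in which no linear algebra is involved. In particular, unlike those of $\mathrm{GL}_d$, the irreducible characters of $\aut(A)$ are the same in all characteristics. This confirms the expectation of \cite{rv2}. On the other hand, the description by tensor products already fails for $d=3$.

The proof realizes the $c(l,m)$ as the dimension vectors of certain modules, which we call stable, over a finite-dimensional algebra built from $\lambda$. An exact functor turns a stable module into a complex whose only cohomology is the dual of $L(\lambda)$. We rely on \cite{rv1} for the highest weight structure. The other tools are classical: one-point extensions \cite{ri2}, exceptional collections \cite{bo}, and truncations and syzygies of modules over a Koszul algebra \cite{pp}. The definition of a stable module imitates the support conditions for intermediate extensions in \cite{bbd}.

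Section 1 recalls what we need from \cite{rv1}. In Section 2 we define wall-crossing systems and state the character formula. Stable modules are constructed in Section 3, and the formula is proved in Section 4. Section 5 contains examples, including the case $d=2$ in positive characteristic.

\section{Preliminaries}

All modules and comodules are finite-dimensional, and $\otimes=\otimes_k$.

\subsection{The Manin Hopf algebra}
Let $A=TV/(R)$ be Koszul and Artin--Schelter regular of global dimension $d\geq2$. No assumption is made on its growth. Put $R_0=k$, $R_1=V$ and
\[
R_a=\bigcap_{i+j+2=a}V^{\otimes i}\otimes R\otimes V^{\otimes j}.
\]
These are left $\aut(A)$-comodules, $R_d$ is one-dimensional, and $R_a=0$ for $a>d$. There are comodule maps
\[
\phi_{a,b}:R_{a+b}\to R_a\otimes R_b,\qquad
\theta_{a,b}:R_a\otimes R_d^{-1}\otimes R_b\to R_{a+b-d}.
\]
The first is the inclusion. The second, defined for $a+b\geq d$, is obtained by applying $\phi_{a+b-d,d-b}$ and then the pairing $R_{d-b}\otimes R_d^{-1}\otimes R_b\to k$ inverse to the nondegenerate tensor $\phi_{b,d-b}$.

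Let $\Lambda$ be the monoid freely generated by the \emph{letters} $r_1,\dots,r_{d-1}$ and an invertible element $\delta$. We also write $r_0=1$ and $r_d=\delta$; these are not letters. For $\lambda\in\Lambda$, let $M(\lambda)$ be the corresponding tensor product of the $R_a$ and $R_d^{\pm1}$. Write $\lambda$ as a reduced word. Let $\nabla(\lambda)$ be the quotient of $M(\lambda)$ by the images of the maps induced by $\phi_{a,b}$, one for each subword $r_ar_b$ with $a+b\leq d$. Let $\Delta(\lambda)\subset M(\lambda)$ be the intersection of the kernels of the maps induced by $\theta_{a,b}$, one for each subword $r_a\delta^{-1}r_b$ with $a+b\geq d$. We will use the following results, see \cite[\S1.2]{rv1}.

\begin{theorem}[Raedschelders--Van den Bergh]\label{rv}
For each $\lambda\in\Lambda$ there is, up to a scalar, a unique nonzero comodule map $\Delta(\lambda)\to\nabla(\lambda)$. Its image $L(\lambda)$ is simple, and the $L(\lambda)$ form a complete irredundant list of simple $\aut(A)$-comodules. The Grothendieck ring of the category of comodules is the monoid ring $\Z\Lambda$, with $[M(\lambda)]=\lambda$.
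\end{theorem}

We call the class of a comodule in $\Z\Lambda$ its \emph{character}.

\subsection{Basic words}\label{ss:basic}
Multiplying $\lambda$ on either side by a power of $\delta$ tensors $\Delta(\lambda)$, $\nabla(\lambda)$ and $L(\lambda)$ by a power of $R_d$. Suppose next that $\lambda=\mu\delta^s\nu$, where $\mu$ ends with a letter, $\nu$ begins with a letter, and $s\notin\{0,-1\}$. Then $\Delta(\lambda)=\Delta(\mu)\otimes R_d^s\otimes\Delta(\nu)$, and likewise for $\nabla$. Hence
\[
L(\lambda)\simeq L(\mu)\otimes R_d^s\otimes L(\nu).
\]
It is therefore enough to consider the words
\begin{equation}\label{word}
\lambda=r_{a_0}\,\delta^{-e_1}r_{a_1}\cdots\delta^{-e_n}r_{a_n},
\qquad 0<a_i<d,\quad e_i\in\{0,1\},
\end{equation}
which we call \emph{basic}.

\subsection{Complexes}
A complex is said to be \emph{in degrees $\geq p$} if its cohomology is, and similarly for other ranges. The canonical truncations are denoted by $\tau_{\leq p}$ and $\tau_{\geq p}$. The \emph{fiber} of a morphism $f$ is $\Cone(f)[-1]$.

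We will use Ringel's simplification theorem \cite[\S1.2]{ri1}. It says that if modules $X_j$ satisfy $\Hom(X_j,X_j)=k$ and $\Hom(X_i,X_j)=0$ for $i\neq j$, then the class of modules filtered by the $X_j$ is closed under kernels, cokernels and extensions. Consequently the triangulated category generated by the $X_j$ consists of the bounded complexes whose cohomology is in this class.

\section{Wall-crossing systems and the character formula}

From now on we fix a basic word \eqref{word}, and put $e_0=0$.

\subsection{Wall-crossing systems}
The integers $0,\dots,n$ are called \emph{vertices}. A vertex $i\geq1$ is \emph{positive} if $e_i=0$ and \emph{negative} if $e_i=1$. The vertex $0$ is neither. Starting from $v_0=h_0=0$, put
\[
u_{i+1}=v_i+a_i,\qquad v_i=u_i-e_id,\qquad h_i=h_{i-1}+1-2e_i .
\]
We call $h_i$ the \emph{height} of $i$. For $t\in\hf\Z$, the \emph{window} at $t$ is
\[
W(t)=\{i\mid v_i\leq t\leq v_i+d\}.
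\]
The letter $x$ will always denote an integer. Put
\begin{align*}
J_+(x)&=\{i\mid v_i=x\},& I_+(x)&=\{i\text{ positive}\mid u_i=x\},\\
J_-(x)&=\{i\mid v_i+d=x\},& I_-(x)&=\{i\text{ negative}\mid u_i=x\}.
\end{align*}
Thus $I_\pm(x)\subset J_\pm(x)$ and $W(x\mp\hf)=W(x)\smallsetminus J_\pm(x)$. Since $0<a_{i-1}<d$, the vertex $i-1$ belongs to both windows $W(u_i\pm\hf)$. Finally, for $l\in W(x\mp\hf)$, put
\[
I_\pm(x,l)=\{i\in I_\pm(x)\mid i<l,\ h_{i-1}=h_l\}.
\]
Let $\epsilon_0,\dots,\epsilon_n$ be the standard basis of $\Z^{n+1}$.

\begin{definition}
A \textbf{wall-crossing system} for $\lambda$ consists of vectors $c_l^t\in\Z^{n+1}$, for $l\in W(t)$, and integers $b_{i,l}$, for $i\in I_\pm(x,l)$, such that the following hold for both signs and all $x$.
\begin{enumerate}
\item[(W1)] The vector $c_l^t$ is supported on $W(t)\cap[0,l]$, and $c_l^t(l)=1$.
\item[(W2)] For $l,m\in W(x\mp\hf)$ we have
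\[
c_l^x(m)=c_l^{x\mp\hf}(m)+\sum_{i\in I_\pm(x,l)}b_{i,l}\,c_{i-1}^{x\mp\hf}(m).
\]
\item[(W3)] For $l\in J_\pm(x)\smallsetminus I_\pm(x)$ we have $c_l^x=\epsilon_l$, and for $l\in I_\pm(x)$ we have
\[
c_l^x=\epsilon_l+c_{l-1}^x-\sum_{i\in I_\pm(x,l-1)}b_{i,l-1}\,c_i^x .
\]
\item[(W4)] If $m\in J_\pm(x)$, $l\in W(x\mp\hf)$ and $h_m=h_l$, then $c_l^x(m)=0$.
\end{enumerate}
\end{definition}

The proof of the next lemma is the algorithm that computes these numbers.

\begin{lemma}\label{unique}
There is at most one wall-crossing system for $\lambda$.
\end{lemma}

\begin{proof}
We use induction on $l$ and then descending induction on $m<l$. At each step we determine the numbers $c_l^t(m)$, together with $b_{m+1,l}$ if it is defined.

The relevant $t$ form the interval from $\max(v_m,v_l)$ to $\min(v_m,v_l)+d$. If it is nonempty, one of its ends is $v_l$ or $v_l+d$, and (W3) gives the value of $c_l^t(m)$ there. Condition (W2) gives the difference between two consecutive values. In (W2) the terms with $i\leq m$ vanish, those with $i>m+1$ are already known, and the term with $i=m+1$ equals $b_{m+1,l}$. If this number is not defined we are done. If it is defined, it occurs at exactly one step of the interval, and $h_m=h_l$. The value at the other end is then given by (W3) if $v_m=v_l$, and by (W4) otherwise. This determines $b_{m+1,l}$.
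\end{proof}

\subsection{The character formula}
Let $\lambda_0=1$, and let $\lambda_{l+1}=r_{a_0}\cdots\delta^{-e_l}r_{a_l}$, so that $\lambda_{n+1}=\lambda$.

\begin{theorem}\label{main}
Every basic word has a unique wall-crossing system, and its entries are nonnegative. For $0\leq l\leq n$ and $x=u_{l+1}$ we have, in any characteristic,
\begin{equation}\label{formula}
[L(\lambda_{l+1})]=\sum_{m\in W(x),\ m\leq l}(-1)^{l-m}\,c_l^x(m)\,[L(\lambda_m)]\,\delta^{-e_m}\,r_{x-v_m}.
\end{equation}
\end{theorem}

Together with \S\ref{ss:basic}, this computes the character of every simple comodule. Its dimension is obtained by substituting $\dim R_a$ for $r_a$, and so depends only on $\lambda$ and on the Hilbert series of $A$.

\begin{corollary}\label{indep}
Fix $d$, and let $\lambda,\mu,\nu\in\Lambda$ be arbitrary. The character of $L(\lambda)$ and the multiplicities
\[
[\Delta(\lambda):L(\mu)],\qquad[\nabla(\lambda):L(\mu)],\qquad[L(\lambda)\otimes L(\mu):L(\nu)]
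\]
depend neither on $A$ nor on the field $k$.
\end{corollary}

\section{Stable modules}\label{sec:stable}

In this section we prove the existence of a wall-crossing system. The Hopf algebra plays no role here.

\subsection{One-point extensions}
We define categories $\G_0\subset\G_1\subset\dots\subset\G_n$. Let $\G_0$ be the category of finite-dimensional vector spaces, with simple object $E_0$. Suppose that $\G_{l-1}$ has been defined, with simple objects $E_0,\dots,E_{l-1}$. Choose an object $N_l\in\G_{l-1}$ which is \emph{supported on} $W(u_l)$, meaning that its composition factors are indexed by this set. The choice will be specified in \S\ref{ss:red}. The objects of $\G_l$ are the triples $(X,U,f)$, where $X\in\G_{l-1}$, $U$ is a finite-dimensional vector space, and
\[
f:U\otimes N_l\to X\quad\text{if $l$ is positive},\qquad
f:X\to U\otimes N_l\quad\text{if $l$ is negative}.
\]
We identify $\G_{l-1}$ with the triples having $U=0$, and put $E_l=(0,k,0)$. We also put $P_0=Q_0=E_0$ and
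\[
(P_l,Q_l)=\begin{cases}\bigl((N_l,k,\mathrm{id}),\,E_l\bigr)&\text{if $l$ is positive},\\
\bigl(E_l,\,(N_l,k,\mathrm{id})\bigr)&\text{if $l$ is negative}.\end{cases}
\]
Then $\G_l$ is the module category of a finite-dimensional algebra, in which $P_l$ and $Q_l$ are the projective cover and the injective hull of $E_l$. We write $X(i)$ for the component of a module $X$ at the vertex $i$. When working in $\G_l$, we intersect all sets of vertices with $[0,l]$.

Write $i\to j$ if $i\neq j$ and $E_j$ occurs in the projective cover of $E_i$. For $i>j$ this means that $i$ is positive and $N_i(j)\neq0$. For $i<j$ it means that $j$ is negative and $N_j(i)\neq0$. This relation has no cycles, and $i\to j$ implies $v_i\geq v_j$. Hence there is an exact restriction functor $X\mapsto X|_{W(t)}$ to the modules supported on $W(t)$. We denote the bounded derived category of the latter by $\T(t)$.

Call a subset $\Sigma$ of a window \emph{closed} if no arrow leads from $\Sigma$ to the rest of the window. Then $X|_\Sigma$ is a submodule of $X$. Restriction to $\Sigma$ is right adjoint to the inclusion of the modules supported on $\Sigma$, and restriction to the complement is left adjoint to the corresponding inclusion. All these functors are exact. So the adjunctions hold for the derived categories, and the inclusions preserve $\RHom$. This applies to $W(x-\hf)$ and $J_-(x)$, which are closed in $W(x)$. It also shows that $\RHom$ does not depend on $l$, since each new vertex is a source or a sink.

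For $i\in W(t)$, let $P_i^t$ and $Q_i^t$ be the restrictions of $P_i$ and $Q_i$ to $W(t)$. We drop the superscript when the window is clear. These modules are the projective cover and the injective hull of $E_i$ among the modules supported on $W(t)\cap[0,i]$. Therefore
\[
\RHom(P_i,Y)=0=\RHom(Y,Q_i)\quad\text{if $Y$ is supported on $[0,i-1]$},
\]
and $\RHom(P_i,Q_j)$ is $k$ for $i=j$ and $0$ otherwise. By removing the vertices one at a time, starting with the last, we see that every $Y\in\T(t)$ is an iterated extension of the objects
\begin{equation}\label{devissage}
P_i\otimes\RHom(Y,Q_i)^*,\qquad\text{and also of the objects}\qquad Q_i\otimes\RHom(P_i,Y).
\end{equation}
Note that $P_i^{x-\hf}=P_i^x$ for $i\in W(x-\hf)$.

The whole setting is self-dual. One replaces modules by their linear duals and $(u_i,v_i,h_i)$ by $(-u_i,-v_i-d,-h_i)$, and exchanges the two signs; the normalization $v_0=0$ plays no role. We will use the duals of the statements below without further comment.

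\subsection{Definition and first properties}
In $\T(t)$, consider the subcategories
\[
\T_{\geq h}=\{Y\mid\RHom(Y,Q_i)=0\text{ if }h_i<h\},\qquad
\T_{\leq h}=\{Y\mid\RHom(P_i,Y)=0\text{ if }h_i>h\},
\]
and let $\T_h$ be their intersection. By \eqref{devissage}, $\T_{\geq h}$ is generated by the $P_i$ with $h_i\geq h$, and $\T_{\leq h}$ by the $Q_i$ with $h_i\leq h$. In particular
\begin{equation}\label{orth}
\RHom(\T_{\geq h+1},\T_{\leq h})=0.
\end{equation}

\begin{definition}
Let $j\in W(t)$. A module $X$ supported on $W(t)\cap[0,j]$ is \textbf{stable at $j$} (in the window $W(t)$) if $\dim X(j)=1$, $X\in\T_{h_j}$, and
\[
\Hom(X,Q_i)=0=\Hom(P_i,X)\quad\text{for all $i\neq j$ with $h_i=h_j$.}
\]
\end{definition}

If $X$ is stable at $j$, then by \eqref{devissage} the cone of a nonzero map $P_j\to X$ is an iterated extension of objects
\begin{equation}\label{cone}
P_m[p],\qquad m<j,\quad p\geq0,\quad h_m\geq h_j,\quad p+h_m-h_j\geq1 .
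\end{equation}

\begin{lemma}\label{hom}
Let $X$ be stable at $j$, and put $h=h_j$.
\begin{enumerate}
\item Let $Y\in\T_{\geq h}$ be a module with $\Hom(Y,Q_m)=0$ for all $m<j$ of height $h$. Then $\Hom(Y,X)\simeq\Hom(Y,Q_j)$.
\item The module $X$ is unique up to isomorphism, and $\Hom(X,X)=k$. There is no nonzero map between modules that are stable at distinct vertices of the same height.
\end{enumerate}
\end{lemma}

\begin{proof}
By the dual of \eqref{cone}, the fiber $F$ of $X\to Q_j$ is built from objects $Q_m[-p]$ with $m<j$ and either $h_m<h$, or $h_m=h$ and $p\geq1$. Hence $\Hom(Y,F)=\Hom(Y,F[1])=0$, which gives (1). For (2), apply (1) and its dual to a module $Y$ that is stable at a vertex $j'\geq j$ of height $h$.
\end{proof}

We denote this module by $X_j^t$, when it exists.

\begin{lemma}\label{filtration}
Suppose that $X_j^t$ exists for all $j\in W(t)$. Then each $Y\in\T(t)$ has a functorial filtration with factors $\gr_hY\in\T_h$, the larger heights being subobjects, and the functors $\gr_h$ are triangulated. We have $Y\in\T_{\geq h}$ if and only if $\gr_{h'}Y=0$ for $h'<h$, and dually. Moreover $\T_h$ consists of the complexes whose cohomology is filtered by stable modules of height $h$.
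\end{lemma}

\begin{proof}
The $X_j^t$ generate $\T(t)$, since their composition factors are unitriangular. By \eqref{orth}, the subcategories generated by those of each given height form a semiorthogonal decomposition. This provides the filtration. If $Y\in\T_{\geq h}$, its projection onto the part of height $<h$ is the zero map by \eqref{orth}, so that part vanishes. The converse is clear. Hence $\T_h$ is generated by the stable modules of height $h$, and the last assertion follows from Lemma \ref{hom} and Ringel's theorem.
\end{proof}

\subsection{Reductions}\label{ss:red}
We now compare the stable modules in adjacent windows.

\begin{definition}
Let $j\in W(x-\hf)$. A \textbf{positive reduction} of $X_j^x$ is a submodule $N\subset X_j^x$ such that
\begin{enumerate}
\item $X_j^x/N$ is filtered by modules $P_i$ with $i\in I_+(x,j)$;
\item $\Hom(N,P_i)=0$ for all $i\in I_+(x,j)$;
\item $N|_{W(x-\hf)}$ is stable at $j$ in the window $W(x-\hf)$.
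\end{enumerate}
For $j\in W(x+\hf)$, a \textbf{negative reduction} is a quotient of $X_j^x$ with the dual properties.
\end{definition}

\emph{From now on we require each $N_i$ to be a reduction of $X_{i-1}^{u_i}$, of the same sign as $i$.} We assume that this has been achieved for $i\leq l$, and work in $\G_l$. Propositions \ref{cross} and \ref{exist} will show that the construction can always be continued. For $i\in I_+(x)$ we write $S_i=X_{i-1}^x$, so that we have exact sequences
\begin{equation}\label{seq}
0\to N_i\to S_i\to K_i\to0,\qquad 0\to N_i\to P_i\to E_i\to0,
\end{equation}
where $K_i$ is filtered by modules $P_{i'}$ with $i'\in I_+(x)$, $i'<i$ and $h_{i'}=h_i$.

\begin{lemma}\label{wall}
The following hold in the window $W(x)$.
\begin{enumerate}
\item If $i\in I_+(x)$, then $P_i$ is stable, $K_i\in\T_{h_i}$ and $E_i\in\T_{\geq h_i-1}$.
\item If $i\to i'$ and $v_i=v_{i'}$, then $h_i\leq h_{i'}$.
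\item If $X$ is stable at $j\notin J_+(x)$, then $X(i)=0$ for all $i\in J_+(x)$ with $h_i\leq h_j$.
\item If $i\in J_+(x)\smallsetminus I_+(x)$, then $E_i=P_i$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction on $i$ we have $K_i\in\T_{h_i}$. So $N_i\in\T_{\geq h_i-1}\cap\T_{\leq h_i}$, and $E_i\in\T_{\geq h_i-1}$. As $E_i=Q_i$, we have $\RHom(P_m,P_i)=\RHom(P_m,N_i)$ for $m\neq i$. This vanishes if $h_m>h_i$. If $h_m=h_i$, then $\Hom(P_m,N_i)\subset\Hom(P_m,S_i)=0$. The conditions involving the $Q_m$ are clear.

We prove (2), (3) and the dual of (3) together, by induction on the vertices. Assume (2) for the vertices $\leq j$, and suppose that (3) fails. Choose a counterexample $i$ to which no other counterexample leads. A vertex $i'$ of the support of $X$ with $i'\to i$ would lie in $J_+(x)$, and would be a counterexample by (2). Hence there is none, and $E_i$ is a quotient of $X$. Then $\Hom(X,Q_i)\neq0$, a contradiction. For (2), we may assume by duality that $i>i'$. Then $i$ is positive and $S_i(i')\neq0$. By (3), applied to $S_i$ in the window $W(v_i)$, we get $h_{i'}>h_{i-1}=h_i-1$.

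(4) For any $i\in J_+(x)$, the composition factors of $Q_i/E_i$ are modules $E_{i'}$ with $i'\in J_+(x)$ and $i'\to i$. By (2) and induction along the arrows, $E_i\in\T_{\leq h_i}$. When $E_i=P_i$ the remaining conditions are clear.
\end{proof}

\begin{proposition}\label{cross}
If $j\in W(x-\hf)$ and $X_j^x$ exists, then $X_j^x$ has a positive reduction.
\end{proposition}

\begin{proof}
We work in $\G_j$. Put $X=X_j^x$, $h=h_j$, $W'=W(x-\hf)$, $I=I_+(x,j)$ and
\[
J=\{m\in J_+(x)\mid h_m>h\}.
\]
For $i\in I$, the modules $S_i$ and $P_i$ are stable of heights $h$ and $h+1$.

\emph{Step 1. If $i\in I$, $m\notin I_+(x)$ and $h_m>h$, then $\RHom(P_m,P_i)=0$.} Indeed, by \eqref{seq} this complex is $\RHom(P_m,K_i)[-1]$, which vanishes by induction on $i$.

\emph{Step 2. If $i\in I$ and $m\in J$, then $\Ext^1(E_m,P_i)=0$.} If $m\notin I_+(x)$, then $E_m=P_m$ and Step 1 applies. So let $m\in I_+(x)$.

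Suppose that $m>i$. Then $\RHom(P_m,P_i)=0$, so $\Ext^1(E_m,P_i)=\Hom(N_m,P_i)$. Note that $i\neq m-1$, because $m-1\notin J_+(x)$. If $h_m=h+1$, this space vanishes since $N_m$ is a reduction. If $h_m>h+1$, it equals $\Hom(S_m,P_i)$ by \eqref{orth}, and this is zero by Lemma \ref{hom} or \eqref{orth}.

Suppose that $m\leq i$. For $i'\in I$ we have $\RHom(P_m,S_{i'})=\RHom(K_m,S_{i'})=0$. Hence
\[
\Hom(E_m,S_{i'})=0,\qquad\Ext^1(E_m,S_{i'})=\Hom(S_m,S_{i'}),
\]
and the last space is $k$ if $m=i'$ and $0$ otherwise. The socle of $P_{i'}$ lies in its radical $N_{i'}\subset S_{i'}$, so $\Hom(E_m,K_i)=0$. Thus $\Ext^1(E_m,N_i)$ embeds in $\Ext^1(E_m,S_i)$. Now $\Ext^1(E_m,E_i)=0$, since $E_i$ is injective in $\G_i$. So $\Ext^1(E_m,P_i)$ is the cokernel of $\Hom(E_m,E_i)\to\Ext^1(E_m,N_i)$. This map is nonzero for $m=i$, so its cokernel is always zero.

\emph{Step 3.} Let $N\subset X$ be minimal among the submodules such that $K=X/N$ is filtered by the $P_i$, $i\in I$. For $i\in I$, there is no surjection $N\to P_i$, by minimality. Any other map $N\to P_i$ lands in $N_i\subset S_i$. But $\Hom(N,S_i)=\Hom(X,S_i)=0$, by \eqref{orth} and Lemma \ref{hom}. Hence $\Hom(N,P_i)=0$.

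\emph{Step 4. The submodule $N'=N|_{W'}$ is stable in $W'$.} By adjunction, for $m\in W'$ the two complexes to be examined are $\RHom(P_m^x,N)$ and $\RHom(N',Q_m^x)$. The first vanishes for $h_m>h$, by Step 1. If $h_m=h$ and $m\neq j$, then $\Hom(P_m,N)\subset\Hom(P_m,X)=0$.

By Lemma \ref{wall}, the module $N/N'$ is filtered by the $E_i$ with $i\in J$, and these lie in $\T_{\geq h}$. Since $N\in\T_{\geq h}$, we get $N'\in\T_{\geq h}$. Suppose finally that $\Hom(N',Q_m)\neq0$ for some $m<j$ of height $h$ in $W'$, and take $m$ minimal. As $\Hom(N,Q_m)=\Hom(X,Q_m)=0$, there is $i\in J$ with $\Ext^1(E_i,Q_m)\neq0$. Then $E_i\notin\T_{\geq h+1}$, so $i\in I$. By \eqref{seq},
\[
\Ext^1(E_i,Q_m)=\Hom(N_i,Q_m)=\Hom(S_i,Q_m),
\]
whence $m=i-1$. Lemma \ref{hom}(1), applied in $W'$, gives a nonzero map from $N'$ to the stable module $N_i|_{W'}\subset P_i$. By Step 2 it extends to a map $N\to P_i$, contradicting Step 3.
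\end{proof}

\subsection{Existence of stable modules}
Let $T:\T(x)\to\T(x+1)$ be the restriction to $W(x+\hf)$, followed by the inclusion. It sends $P_i^x$ to $P_i^{x+1}$ or to $0$, so it preserves each $\T_{\geq h}$.

\begin{lemma}\label{transport}
Suppose that all stable modules exist in $W(x)$ and in $W(x+1)$. If $Y\in\T_{\geq h}$ and $\gr_hY$ is in degrees $\geq0$, then $\gr_hTY$ is in degrees $\geq0$.
\end{lemma}

\begin{proof}
We have $\gr_hTY=\gr_hT(\gr_hY)$. By Lemma \ref{filtration} we may therefore assume that $Y=X_j^x$ with $h_j=h$. We use the dual of Lemma \ref{wall}. If $j\in J_-(x)\smallsetminus I_-(x)$, then $Y=E_j$ and $TY=0$. If $j\in I_-(x)$, then $Y=Q_j$, and $TY=N_j|_{W(x+\hf)}$ is stable of height $h+1$ in $W(x+\hf)$. In this case $TY\in\T_{\geq h+1}$ and $\gr_hTY=0$.

Assume now that $j$ lies in $W'=W(x+\hf)$. The kernel of $Y\to Y|_{W'}$ is filtered by modules $E_i$ with $i\in J_-(x)$ and $h_i<h$, and these lie in $\T_{\leq h}$. By adjunction, $Y_0=TY$ satisfies
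\begin{equation}\label{costalk}
\RHom(P_m,Y_0)=0\qquad\text{for $m\in W'$ with $h_m>h$}.
\end{equation}

From here on we work in $W(x+1)$. Let $J$ be the set of $i\in J_+(x+1)$ with $h_i\geq h+2$. By Lemma \ref{wall}, the set $W'\cup J$ is closed, and $E_i\in\T_{\geq h+1}$ for $i\in J$. Enumerate $J$ as $i_1,\dots,i_s$ so that each $W'\cup\{i_1,\dots,i_p\}$ is closed, and put
\[
Y_p=\Cone\bigl(\RHom(E_{i_p},Y_{p-1})\otimes E_{i_p}\to Y_{p-1}\bigr).
\]
Each $Y_p$ is in degrees $\geq0$. Indeed, if $Y_{p-1}$ is, then $\RHom(E_{i_p},Y_{p-1})$ is in degrees $\geq1$, because $Y_{p-1}$ vanishes at $i_p$. We also have $Y_s\in\T_{\geq h}$ and $\gr_hY_s=\gr_hY_0$. Since $\RHom(E_{i_q},E_{i_p})$ is $0$ for $q<p$ and $k$ for $q=p$, we have $\RHom(E_i,Y_s)=0$ for $i\in J$. Since $W'$ is closed, \eqref{costalk} still holds for $Y_s$.

Let $i\in J$. The quotient of $P_i$ by $P_i|_{W'}$ is filtered by the $E_{i'}$, $i'\in J$. Hence $P_i|_{W'}$ lies in $\T_{\geq h+1}$, and is built from the $P_m$ with $m\in W'$ and $h_m>h$. It follows that $\RHom(P_i,Y_s)=0$. Thus $Y_s\in\T_{\leq h+1}$, and there is a triangle
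\[
\gr_{h+1}Y_s\to Y_s\to\gr_hY_s .
\]
If $h_i=h+1$, then $\RHom(P_i,\gr_{h+1}Y_s)=\RHom(P_i,Y_s)$ is in degrees $\geq1$: it is zero if $i\in W'$, and otherwise $Y_s$ vanishes at $i$. The lowest nonzero cohomology of $\gr_{h+1}Y_s$ contains a stable module, and so receives a nonzero map from one of these $P_i$. Therefore $\gr_{h+1}Y_s$ is in degrees $\geq1$, and the triangle finishes the proof.
\end{proof}

\begin{proposition}\label{exist}
The module $X_l^x$ exists whenever $l\in W(x)$. Moreover, for every module $Y\in\G_l$ supported on $W(x)$, all the $\gr_hY$ are in degrees $-1,0,1$.
\end{proposition}

\begin{proof}
We argue by induction on $l$, starting with $X_0^x=E_0$. By duality we may assume that $l$ is positive, so that $x\geq u_l$. Put $h=h_{l-1}$ and $N=N_l|_{W(x)}=T^{x-u_l}N_l$. By \eqref{seq} and Lemma \ref{wall}, we have $N_l\in\T_{\geq h}$ and $\gr_hN_l=S_l$. By Lemma \ref{transport}, applied in $\G_{l-1}$, we have $N\in\T_{\geq h}$, and $\gr_hN$ is in degrees $\geq0$.

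Refine the filtration of $N$ by truncating $\gr_{h+1}N$. This gives a triangle $N^\sharp\to N\to N^\flat$, in which
\begin{itemize}
\item $N^\sharp$ is built from $\tau_{\leq0}\gr_{h+1}N$ and the $\gr_{h'}N$ with $h'\geq h+2$;
\item $N^\flat$ is built from $\tau_{\geq1}\gr_{h+1}N$ and $\gr_hN$.
\end{itemize}
Both truncations lie in $\T_{h+1}$, by Lemma \ref{filtration}. The complex $N^\sharp$ is in degrees $\leq1$ by the induction hypothesis, and $N^\flat$ is in degrees $\geq0$.

Let $X$ be the cone of the composite $N^\sharp\to N\to P_l$. By the octahedral axiom we have two triangles
\[
P_l\to X\to N^\sharp[1],\qquad N^\flat\to X\to E_l=Q_l .
\]
The first shows that $X$ is in degrees $\leq0$ and lies in $\T_{\geq h+1}$. The second shows that $X$ is in degrees $\geq0$, lies in $\T_{\leq h+1}$, and has $\dim X(l)=1$. In particular $X$ is a module. For $i<l$ of height $h+1$ the same triangles give
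\begin{align*}
\Hom(X,Q_i)&=\Hom\bigl((\tau_{\leq0}\gr_{h+1}N)[1],Q_i\bigr)=0,\\
\Hom(P_i,X)&=\Hom(P_i,\tau_{\geq1}\gr_{h+1}N)=0 .
\end{align*}
Hence $X$ is stable at $l$.

It remains to check the second assertion for $Y=E_l$. By the second triangle, $\gr_{h+1}E_l$ is an extension of $X$ and $(\tau_{\geq1}\gr_{h+1}N)[1]$, so it is in degree $0$. Also $\gr_hE_l=(\gr_hN)[1]$ is in degrees $-1,0$. The other factors vanish.
\end{proof}

By Propositions \ref{exist} and \ref{cross} we can choose $N_{l+1}$, and so the construction reaches $\G_n$.

\begin{corollary}\label{system}
The modules $X_l^t$ exist for all $l\in W(t)$. Their dimension vectors are the vectors $c_l^t$ of a wall-crossing system with nonnegative entries.
\end{corollary}

\begin{proof}
For $t\notin\Z$, existence follows from Proposition \ref{cross}. By Lemma \ref{hom}, the reductions from $t+\hf$ and from $t-\hf$ give the same module. Choose a reduction of each $X_l^x$, of each sign for which this makes sense, and include the $N_{l+1}$ among these choices. Let $b_{i,l}$ be the number of factors $P_i$, or $Q_i$, in the corresponding filtration. For $i\in I_+(x)$ we have $P_i|_{W(x-\hf)}=X_{i-1}^{x-\hf}$, and this gives (W2). Condition (W1) is clear. Conditions (W3) and (W4) follow from \eqref{seq} and Lemma \ref{wall}.
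\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemma \ref{unique} and Corollary \ref{system}, only the formula \eqref{formula} remains to be proved.

\subsection{Modules over the Koszul dual}
Linear duality takes left $\aut(A)$-comodules to right comodules, and preserves the order of tensor factors. We work in the category $\mathcal C$ of right comodules, whose Grothendieck ring we identify with $\Z\Lambda$ in this way. Put
\[
\Delta'(\mu)=\nabla(\mu)^*,\qquad\nabla'(\mu)=\Delta(\mu)^*,\qquad L'(\mu)=L(\mu)^*.
\]
By Theorem \ref{rv}, \emph{a nonzero quotient of $\Delta'(\mu)$ which embeds in $\nabla'(\mu)$ is isomorphic to $L'(\mu)$.}

The transposes of the $\phi_{a,b}$ make $B=\bigoplus_aR_a^*$ a graded algebra in $\mathcal C$. It is the quadratic dual of $A$, and is Koszul and Frobenius. Let $\mathcal M$ be the category of graded right $B$-modules in $\mathcal C$. Subscripts denote internal degrees. For $Z\in\mathcal C$, define objects of $\mathcal M$ by
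\[
F_x(Z)_u=Z\otimes B_{u-x},\qquad G_x(Z)=F_{x-d}(Z\otimes B_d^{-1}).
\]
The Frobenius pairing identifies $G_x(Z)$ with the module coinduced from $Z$, placed in degree $x$. For $Y\in\mathcal M$ we thus have natural maps
\[
F_x(Y_x)\to Y\to G_x(Y_x),
\]
which are bijective in degree $x$. When $Y$ is free, their components are induced by the transposes of the $\phi_{a,b}$ and of the $\theta_{a,b}$ respectively. For a complex $Y$, let $\Omega_xY$ be the fiber of $F_x(Y_x)\to Y$. This defines a triangulated endofunctor of $D^b(\mathcal M)$.

Define $D^{(l)}\in\mathcal M$ by $D^{(0)}=B$ and, with $x=u_{l+1}$,
\[
D^{(l+1)}=\begin{cases}\ker\bigl(F_x(D^{(l)}_x)\to D^{(l)}\bigr)&\text{if $l+1$ is positive},\\
G_x(D^{(l)}_x)&\text{if $l+1$ is negative}.\end{cases}
\]
Then $D^{(l)}$ is the submodule of $F_{v_l}(M(\lambda_l\delta^{-e_l})^*)$ on which the multiplications at all the positive vertices $\leq l$ vanish. In particular
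\begin{equation}\label{standard}
D^{(l)}_{u_{l+1}}=\Delta'(\lambda_{l+1}).
\end{equation}

We need a form of Castelnuovo--Mumford regularity. Let $\R_x$ be the class of $Y\in D^b(\mathcal M)$ such that
\[
H^p(Y_{\geq x}\otimes^{\mathbf L}_Bk)_u=0\quad\text{whenever }p+u>x .
\]
It is closed under extensions and under $[1]$, and contains $F_x(Z)$ for $Z\in\mathcal C$.

\begin{lemma}\label{regular}
Let $Y\in\R_x$. Then the complex $Y_x$ is in degrees $\leq0$, and both $Y$ and $\Omega_xY$ belong to $\R_{x+1}$. If $Y$ is a module, then $Y_{\geq x}$ is generated by $Y_x$.
\end{lemma}

\begin{proof}
The first and last assertions are the cases $u=x$ and $p=0$ of the definition. View $Y_x$ as a complex of trivial $B$-modules. Since $B$ is Koszul, the cohomology of $Y_x\otimes_B^{\mathbf L}k$ lies in bidegrees with $p+u\leq x$. The triangle $Y_x[-1]\to Y_{\geq x+1}\to Y_{\geq x}$ then gives $Y\in\R_{x+1}$. Finally $(\Omega_xY)_{\geq x+1}\simeq(\Omega_xY)_{\geq x}$ is an extension of $Y_{\geq x}[-1]$ and $F_x(Y_x)$.
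\end{proof}

\subsection{The realization functor}
We define an exact functor $\rho$ from $\G_l$ to bounded complexes over $\mathcal M$, by induction on $l$. On $\G_0$ put $\rho(U)=U\otimes B$. For $l\geq1$ and $x=u_l$, put
\[
\rho(X,U,f)=\begin{cases}
\Cone\bigl(U\otimes F_x(\rho(N_l)_x)\to\rho(X)\bigr)&\text{if $l$ is positive},\\
\Cone\bigl(\rho(X)\to U\otimes G_x(\rho(N_l)_x)\bigr)[-1]&\text{if $l$ is negative},
\end{cases}
\]
where the maps are the composites of $\rho(f)$ with the natural maps above. This extends the functor already defined on $\G_{l-1}$. Taking total complexes, we obtain a triangulated functor $D^b(\G_n)\to D^b(\mathcal M)$.

By construction $\rho(E_l)=F_{v_l}(Z^{(l)})$, where $Z^{(0)}=k$ and
\[
Z^{(l)}=\rho(N_l)_{u_l}\otimes B_d^{-e_l}\,[h_l-h_{l-1}].
\]
If $i$ is positive, then $\rho(P_i)=\Omega_{u_i}\rho(N_i)[1]$, which is acyclic in internal degree $u_i$. By \eqref{seq} and its dual it follows that
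\begin{equation}\label{same}
\rho(N_l)_{u_l}\simeq\rho(X_{l-1}^{u_l})_{u_l}.
\end{equation}

\begin{proposition}\label{half}
Let $x=u_{l+1}$. The complex $\rho(X_l^x)_x[-h_l]$ is in degree $0$. Its cohomology is a quotient of $\Delta'(\lambda_{l+1})$, and embeds in $\nabla'(\lambda_{l+1})$.
\end{proposition}

\begin{proof}
Put $\widehat P_m=\rho(P_m)[-h_m]$, where $P_m$ is not restricted to a window. We prove by induction that
\begin{enumerate}
\item[(a)] $\widehat P_m\in\R_{v_m+1}$, and $\widehat P_m\in\R_{v_m}$ if $m$ is not positive;
\item[(b)] there is a morphism $D^{(m)}\to\widehat P_m$ in $D^b(\mathcal M)$ whose fiber lies in $\R_{v_m+1}$.
\end{enumerate}
This is clear for $m=0$. Assume it for $m\leq l$, and let $x=u_{l+1}>v_l$. For $t\in\{x,x-\hf\}$ put $Y^t=\rho(X_l^t)[-h_l]$, and consider the composite
\begin{equation}\label{composite}
D^{(l)}\to\widehat P_l\to Y^t .
\end{equation}
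For $m\in W(t)$, the kernel of $P_m\to P_m^t$ is filtered by modules $E_i$ with $v_i+d<x$. Its image under $\rho$ therefore vanishes in internal degrees $\geq x$. By \eqref{cone}, the cone of $\widehat P_l\to Y^t$ is, in these internal degrees, an iterated extension of objects $\widehat P_m[p]$ with $m<l$, $m\in W(t)$ and $p\geq1$.

First take $t=x$. For $m\leq l$ in $W(x)$, the complex $(\widehat P_m)_x$ is in degrees $\leq0$. Indeed it is acyclic if $m\in I_+(x)$, and otherwise $\widehat P_m\in\R_x$ by (a) and Lemma \ref{regular}. Together with (b), this shows that the cone of \eqref{composite}, in internal degree $x$, is in degrees $\leq-1$. In view of \eqref{standard},
\begin{equation}\label{onto}
(Y^x)_x\text{ is in degrees }\leq0,\qquad\Delta'(\lambda_{l+1})\to H^0\bigl((Y^x)_x\bigr)\text{ is surjective}.
\end{equation}

If $l+1$ is negative, then $\widehat P_{l+1}\simeq G_x((Y^x)_x)$ by \eqref{same}, while $D^{(l+1)}=G_x(D^{(l)}_x)$. So (a) and (b) for $l+1$ follow from \eqref{onto}.

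If $l+1$ is positive, take $t=x-\hf$. All $m\in W(t)$ satisfy $v_m<x$, so $\widehat P_m\in\R_x$ for those with $m\leq l$. Hence $D^{(l)}$, $Y^t$ and the fiber of \eqref{composite} all lie in $\R_x$. The module $X_l^t$ is a submodule of $N_{l+1}$, and the quotient is filtered by modules $E_i$ with $v_i=x$. For these, $\Omega_x\rho(E_i)=0$. Therefore
\[
\widehat P_{l+1}=\Omega_x\rho(N_{l+1})[-h_l]\simeq\Omega_xY^t .
\]
By Lemma \ref{regular}, this object lies in $\R_{x+1}$, and so does the fiber of $\Omega_xD^{(l)}\to\Omega_xY^t$. By the same lemma, the natural map $D^{(l+1)}\to\Omega_xD^{(l)}$ is a quasi-isomorphism in internal degrees $\geq x$. This proves (a) and (b) for $l+1$. Hence \eqref{onto} holds for every $l$.

The other half of the proposition is proved by the dual argument. One replaces $P_m$ by $Q_m$, and $D^{(l)}$ by the module $C^{(l)}$ given by $C^{(0)}=B$ and
\[
C^{(l+1)}=\begin{cases}F_x(C^{(l)}_x)&\text{if $l+1$ is positive},\\
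\operatorname{coker}\bigl(C^{(l)}\to G_x(C^{(l)}_x)\bigr)&\text{if $l+1$ is negative},\end{cases}
\]
for which $C^{(l)}_{u_{l+1}}=\nabla'(\lambda_{l+1})$. The class $\R_x$ is replaced by the class of complexes whose linear dual satisfies the condition defining $\R_{-x}$, for left $B$-modules. Linear duality turns $Y\to G_x(Y_x)$ into the multiplication map $B\otimes(Y_x)^*\to Y^*$, and Koszulity is left-right symmetric, so Lemma \ref{regular} applies. We find that $(Y^x)_x$ is in degrees $\geq0$, and that its $H^0$ embeds in $\nabla'(\lambda_{l+1})$.
\end{proof}

\subsection{End of the proof}
We obtain Theorem \ref{main} in the following more precise form.

\begin{theorem}
For $x=u_{l+1}$ we have $\rho(X_l^x)_x\simeq L'(\lambda_{l+1})[h_l]$, and \eqref{formula} holds. Moreover $[L(\lambda_{l+1})]-\lambda_{l+1}$ is a combination of words with at most $l$ letters.
\end{theorem}

\begin{proof}
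By induction and \eqref{same}, for $m\leq l$ we have
\[
\rho(E_m)_x\simeq L'(\lambda_m)\otimes B_d^{-e_m}\otimes B_{x-v_m}\,[h_m].
\]
The functor $\rho$ is exact, and $h_l-h_m\equiv l-m$ modulo $2$. Hence the class of $\rho(X_l^x)_x[-h_l]$ is the right-hand side of \eqref{formula}. By induction, this is $\lambda_{l+1}$ plus a combination of words with at most $l$ letters, so it is not zero. By Proposition \ref{half}, the complex is a nonzero quotient of $\Delta'(\lambda_{l+1})$ which embeds in $\nabla'(\lambda_{l+1})$. It is therefore $L'(\lambda_{l+1})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{indep}]
A wall-crossing system depends only on $d$ and on the word. So the basis of $\Z\Lambda$ formed by the simple characters depends only on $d$, and so do its structure constants. It remains to see that the same is true of the characters of $\Delta(\lambda)$ and $\nabla(\lambda)$, and we may assume that $\lambda$ is basic. Let $x=u_{l+1}$. If $l+1$ is positive, the proof of Proposition \ref{half} gives
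\[
[D^{(l+1)}_u]=[D^{(l)}_x]\,r_{u-x}-[D^{(l)}_u]\qquad(x\leq u\leq x+d).
\]
If $l+1$ is negative, then $[D^{(l+1)}_u]=[D^{(l)}_x]\,\delta^{-1}r_{u-x+d}$ for $x-d\leq u\leq x$. By \eqref{standard} these relations determine $[\nabla(\lambda)]$, and the dual relations determine $[\Delta(\lambda)]$.
\end{proof}

\section{Examples}

\subsection{Polynomial representations}
Suppose that no vertex is negative. The heights are then distinct, the sets $I_\pm(x,l)$ are empty, and all the coefficients in \eqref{formula} equal $1$. The formula becomes
\[
[L(r_{a_0}\cdots r_{a_l})]=\sum_{m=0}^l(-1)^{l-m}\,[L(r_{a_0}\cdots r_{a_{m-1}})]\,r_{a_m+\dots+a_l},
\]
with $r_a=0$ for $a>d$. This is the recursion for the noncommutative ribbon Schur functions of \cite{gkl}, and we recover the characters of the simple $\uend(A)$-comodules of \cite{kv}.

\subsection{Noncommutative $\mathrm{GL}_2$}
For $A=k[y,z]$ and $k$ of characteristic zero, the next statement is the result of \cite{rv2} quoted in the introduction.

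\begin{corollary}
Let $A=k[y,z]$, with $k$ of any characteristic. Every simple $\aut(A)$-comodule is a tensor product of the comodules $S^mV$, $\wedge^2V$ and their duals.
\end{corollary}

\begin{proof}
We have $S^mV=\nabla(r_1^m)$ and $\wedge^2V=R_2$. The two dualities act on $\Z\Lambda$ by the anti-automorphisms $r_a\mapsto r_{d-a}\delta^{-1}$ and $r_a\mapsto\delta^{-1}r_{d-a}$. So the characters of all the comodules in the statement are independent of $k$. Given $\lambda$, write $L(\lambda)$ as such a tensor product over $\mathbb C$, using \cite{rv2}. By Corollary \ref{indep}, the same tensor product over $k$ has character $[L(\lambda)]$. It is therefore isomorphic to $L(\lambda)$.
\end{proof}

The correction term in (W3) can be seen for $\lambda=r_1r_1\delta^{-1}r_1r_1$. Here $v=h=(0,1,0,1)$. From $c_2^0=\epsilon_2$ and $c_2^2=\epsilon_0+\epsilon_1+\epsilon_2$ we get $b_{1,2}=1$. Then
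\[
c_3^2=c_3^1=\epsilon_3+c_2^1-c_1^1=\epsilon_2+\epsilon_3 ,
\]
and \eqref{formula} gives $[L(\lambda)]=(r_1^2-\delta)\,\delta^{-1}(r_1^2-\delta)$.

\subsection{Noncommutative $\mathrm{GL}_3$}
Let $A$ be the polynomial ring in three variables, and let $\lambda=r_1r_1\delta^{-1}r_2\delta^{-1}r_2$. Then $v=(0,1,-1,-2)$ and $h=(0,1,0,-1)$. We find $b_{1,2}=1$, and all the coefficients that occur in \eqref{formula} equal $1$. Hence
\[
[L(\lambda)]=(r_1^2-r_2)\,\delta^{-1}(r_2\delta^{-1}r_2-r_1)-1,\qquad\dim L(\lambda)=35 .
\]

This comodule is not a tensor product of simple $\uend(A)$-comodules and their duals. Indeed, if $L(\lambda)\simeq L(\mu)\otimes L(\nu)$, then $\lambda=\mu\nu$, by comparing the words with the most letters. If both $\mu$ and $\nu$ contain a letter, one of the factors is $L(r_1)$, $L(r_1^2)$ or $L(r_2)$, up to a power of $R_d$. Their dimensions $3$, $6$, $3$ do not divide $35$. So $L(\lambda)$ would itself be, up to powers of $R_d$, an $\uend(A)$-comodule or an iterated dual of one. In the word of such a comodule, the exponents of $\delta$ between consecutive letters are all nonnegative or all negative \cite[\S1.2]{rv1}. This is not the case for $\lambda$.

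\subsection{A coefficient larger than one}
Let $d=9$ and
\[
\lambda=r_3r_1r_4\,\delta^{-1}r_8\,\delta^{-1}r_8\,\delta^{-1}r_4r_1r_3 .
\]
Then $v=(0,3,4,-1,-2,-3,1,2)$, $h=(0,1,2,1,0,-1,0,1)$ and $u_8=5$. The algorithm of Lemma \ref{unique} gives
\[
b_{2,3}=b_{1,4}=b_{5,6}=b_{4,7}=b_{2,7}=1,\qquad b_{1,6}=0 .
\]
We have $c_7^2(0)=1$, and crossing the wall $u_2=4$ adds $b_{2,7}\,c_1^{7/2}(0)=1$. Thus $c_7^5(0)=2$, and the term $m=0$ of \eqref{formula} is $-2r_5$.

\end{document}
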